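\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MN}{\mathcal{N}}
\newcommand{\MR}{\mathcal{R}}
\newcommand{\MW}{\mathcal{W}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\se}{\overset{s}{\hookrightarrow}}

\begin{document}

\title[Two recognition problems]{Two recognition problems for symplectic capacities}
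\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two six-dimensional polydisks on which all generalized symplectic capacities agree are symplectomorphic. We also prove that neither of the domains $E(2,6)\times E(3,3,6)$ and $E(2,6,6)\times E(3,3)$ symplectically embeds into the other, although they have the same volume, Ekeland-Hofer capacities and symplectic homology. The second result answers a question of Cieliebak-Hofer-Latschev-Schlenk, and the first solves the lowest-dimensional case of another.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Generalized capacities}

We consider subsets of $\BR^{2n}=\BC^n$ with the standard symplectic form, and write $X\se Y$ if $X$ symplectically embeds into $Y$. Embeddings of compact sets are understood to be defined on a neighbourhood. For $t>0$, let $tX$ be the image of $X$ under $z\mapsto\sqrt{t}\,z$. A {\it generalized symplectic capacity} assigns a number $c(X)\in[0,\infty]$ to each open set $X$, subject to two axioms:
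\begin{itemize}
\item (Monotonicity) $X\se Y$ implies $c(X)\leq c(Y)$.
\item (Conformality) $c(tX)=t\,c(X)$.
\end{itemize}
Examples are the Gromov width \cite{Gr85}, the $n$-th root of the volume, the Ekeland-Hofer capacities \cite{EH89,EH90} and the {\it embedding capacities}
\begin{equation*}
c^Y(X)\coloneqq\inf\{t>0\mid X\se tY\}.
\end{equation*}
The last example shows that all generalized capacities agree on two star-shaped open sets $X$ and $Y$ if and only if
\begin{equation}
\label{eq:mutual}
X\se tY\qquad\text{and}\qquad Y\se tX\qquad\text{for every }t>1.
\end{equation}

Let $\mu(z)\coloneqq(\pi|z_1|^2,\dots,\pi|z_n|^2)$. The open {\it polydisk} and {\it ellipsoid} with widths $a=(a_1,\dots,a_n)$ are
\begin{equation*}
P(a)\coloneqq\{\mu_j<a_j\text{ for all }j\}\qquad\text{and}\qquad E(a)\coloneqq\Big\{\sum_j\mu_j/a_j<1\Big\}.
\end{equation*}

\subsection{The recognition problem}

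Cieliebak, Hofer, Latschev and Schlenk \cite[\S3.6]{CHLS07} ask to what extent a symplectic manifold can be recognized from its generalized capacities. They single out two concrete instances. The first is Problem 9 of their list.

\begin{question}
\label{q:polydisks}
Let $2n\geq6$. If all generalized capacities agree on two polydisks in $\BR^{2n}$, must the polydisks be symplectomorphic?
\end{question}

In dimension four, the Gromov width and the volume determine both widths. Floer-Hofer-Wysocki \cite{FHW94} used symplectic homology to show that symplectomorphic polydisks have the same widths in every dimension. This does not answer Question \ref{q:polydisks}, because the composition of the embeddings in \eqref{eq:mutual} need not be isotopic to the inclusion.

The second instance, given at the end of \cite[\S3.6]{CHLS07}, concerns the ten-dimensional domains
\begin{equation*}
U\coloneqq E(2,6)\times E(3,3,6)\qquad\text{and}\qquad V\coloneqq E(2,6,6)\times E(3,3).
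\end{equation*}
As observed there, all capacities known at the time agree on $U$ and $V$, including the volume and the Ekeland-Hofer capacities, and so do their symplectic homologies.

\begin{question}
\label{q:products}
Does one of $U$ and $V$ symplectically embed into the other? Do all generalized capacities agree on them?
\end{question}

We answer Question \ref{q:polydisks} in dimension six and Question \ref{q:products} completely.

\subsection{Embeddings of polydisks}

Our first main result is the following.

\begin{theorem}
\label{thm:polydisks}
Let $n\geq3$, $a_1\leq\dots\leq a_n$ and $b_1\leq\dots\leq b_n$. If all generalized capacities agree on $P(a)$ and $P(b)$, then
\begin{equation*}
a_1=b_1,\qquad a_2=b_2\qquad\text{and}\qquad a_3\cdots a_n=b_3\cdots b_n.
\end{equation*}
In particular, if $n=3$, then $P(a)=P(b)$.
\end{theorem}

For $2n\geq8$ this is only a partial answer to Question \ref{q:polydisks}. Our argument does not detect the third width.

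The content of Theorem \ref{thm:polydisks} is the equality $a_2=b_2$. The second width is far from being monotone under symplectic embeddings. Indeed, Guth \cite{Gu08} proved that there is a constant $C$ such that $P(1,S,S)\se P(C,C)\times\BC$ for all $S$. Hind-Kerman \cite{HK14} showed that such embeddings cease to exist for large $S$ if the first width of the target is less than $2$. For Theorem \ref{thm:polydisks} we need an obstruction which becomes exact as the two smallest widths approach each other.

\begin{theorem}
\label{thm:inequality}
Let $n\geq2$ and $a_1\leq\dots\leq a_n$. If $P(a)\se P(b_1,b_2)\times\BC^{n-2}$, then
\begin{equation}
\label{eq:inequality}
\min\{(2d+1)a_1,\;da_1+a_2\}\leq db_1+b_2\qquad\text{for all integers }d\geq1.
\end{equation}
\end{theorem}

For $n=2$, and for $a_3,\dots,a_n$ sufficiently large, inequality \eqref{eq:inequality} follows from work of McDuff-Siegel \cite{McS24}, see also Siegel \cite{Si19}. What is new in Theorem \ref{thm:inequality} is that the remaining widths may be as small as $a_2$. This gives a sharp non-squeezing statement for the second factor of an arbitrary polydisk.

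\begin{cor}
\label{cor:sharp}
Let $n\geq2$, $a_1\leq\dots\leq a_n$ and $b>0$. Then $P(a)\se tP(a_1,b)\times\BC^{n-2}$ for every $t>1$ if and only if $b\geq a_2$.
\end{cor}

\subsection{Products of ellipsoids}

Our second main result answers both parts of Question \ref{q:products} in the negative.

\begin{theorem}
\label{thm:products}
If $U\se tV$ or $V\se tU$, then $t\geq4/3$. In particular, $U$ and $V$ are not symplectomorphic, and each of the capacities $c^U$ and $c^V$ distinguishes them.
\end{theorem}

Permutations of the coordinates give embeddings in both directions for $t=2$. We do not determine the optimal constants.

Theorem \ref{thm:products} comes from an arithmetic obstruction which applies to all convex toric domains. Let $\Omega\subset\BR^n_{\geq0}$ be a compact convex set with non-empty interior. Assume that $x\in\Omega$ and $0\leq y_j\leq x_j$ for all $j$ imply $y\in\Omega$. We call $X_\Omega\coloneqq\mu^{-1}(\Omega)$ a {\it convex toric domain}. For $w\in\BZ^n_{\geq0}$ and $L>0$, set
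\begin{equation*}
|w|\coloneqq\sum_jw_j,\qquad w!\coloneqq\prod_jw_j!,\qquad\|w\|_\Omega\coloneqq\max_{x\in\Omega}\langle w,x\rangle,\qquad Z(w,L)\coloneqq\{\langle w,\mu\rangle<L\}.
\end{equation*}

\begin{theorem}
\label{thm:divisibility}
Let $v\in\BZ^n_{\geq0}\setminus\{0\}$ and suppose that $X_\Omega\se Z(v,L)$. Set
\begin{equation*}
\MW\coloneqq\{w\in\BZ^n_{\geq0}\mid\|w\|_\Omega<L\}
\end{equation*}
and assume that $|w|\leq|v|$ for all $w\in\MW$. Then $1/v!$ is an integer linear combination of the numbers $1/w!$ with $w\in\MW$ and $|w|=|v|$.
\end{theorem}

In particular, $\MW$ contains a vector with $|w|=|v|$. This much is the obstruction given by the capacities of Gutt-Hutchings \cite{GH18}, whose values on $X_\Omega$ are $\min\{\|w\|_\Omega\mid|w|=k\}$. Theorem \ref{thm:divisibility} is an integral refinement of it.

\subsection{Overview of the proofs}

The proofs of the two obstructions are independent.\\

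\noindent{\bf Spheres with high tangency.} We compactify the target in Theorem \ref{thm:inequality} to the product of two spheres and a torus. This manifold contains holomorphic spheres of total area at most $db_1+b_2$ which meet a given local hypersurface with order $2d+1$ at a point. Such constraints were introduced by Cieliebak-Mohnke \cite{CM07,CM18} and developed by McDuff-Siegel \cite{McS21,McS24}.\\

\noindent{\bf Counting ends.} We identify $P(a)$ with $\BC^n\subset(\CP^1)^n$ and use almost complex structures which are standard on larger and larger compact subsets. In the limit, the spheres leave behind an algebraic curve. Cieliebak-Mohnke \cite{CM18} used an index calculation to show that high tangency forces a curve in the cotangent bundle of a torus to have many ends. We obtain a version of this principle from the Poincar\'e-Hopf theorem by taking the hypersurface $\sum_j\lambda_j\log z_j=0$. Many ends force large degree and hence large area.\\

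\noindent{\bf Factorials.} The proof of Theorem \ref{thm:divisibility} uses the circle symmetry of the action functional, as in Fadell-Rabinowitz \cite{FR78} and Ekeland-Hofer \cite{EH90}, but with integer coefficients. An embedding yields an equivariant map from the complement of an arrangement of spaces of Fourier modes to the complement of a single such space. The modes $1\leq k\leq w_j$ form a representation whose weights have product $w!$, and the theorem follows by comparing Euler classes. Factorials arise in a related way in the equivariant Floer theory of $\BC^n$, see Albers-Cieliebak-Frauenfelder \cite{ACF16} and Zhao \cite{Zh19}.\\

\noindent{\bf Organization.} In \S\ref{sec:prelim} we collect known results. Section \ref{sec:spheres} contains the holomorphic curve arguments and \S\ref{sec:arithmetic} the equivariant ones. The statements above are deduced in \S\ref{sec:proofs}.

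\section{Preliminaries}
\label{sec:prelim}

\subsection{Local tangency constraints}

Let $(M,\omega)$ be a closed symplectic manifold and $J$ a tame almost complex structure which is integrable near $p\in M$. Let $g$ be a holomorphic function near $p$ with $g(p)=0$ and $dg(p)\neq0$. A {\it pointed sphere} is a non-constant $J$-holomorphic map $u:\CP^1\rightarrow M$ with $u(0)=p$. Let $\ord(u)\in\{1,2,\dots,\infty\}$ be the vanishing order of $g\circ u$ at $0$.

\begin{definition}
A {\it configuration} is a finite list $u_1,\dots,u_r$ of pointed spheres. Its {\it order} is $\sum_i\ord(u_i)$ and its {\it area} is $\sum_i\int u_i^*\omega$.
\end{definition}

The next lemma is due to Cieliebak-Mohnke \cite[\S7]{CM07}. We include the short argument.

\begin{lem}
\label{lem:limits}
Let $J_\nu\rightarrow J$ be tame almost complex structures which all agree with $J$ on a fixed neighbourhood of $p$. Let $u_\nu$ be $J_\nu$-holomorphic pointed spheres in a fixed homology class with $\ord(u_\nu)\geq k$. Then a subsequence Gromov converges to a stable map with one marked point, and some pairwise distinct components of the limit form a configuration of order at least $k$.
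\end{lem}

\begin{proof}
For Gromov compactness, see \cite[Chapter 5]{MS12}. The assertion is clear if the marked point lies on a non-constant component. Otherwise, consider the maximal connected union of constant components containing it. The non-constant components attached to this union form a configuration, and each is attached only once since the limit is a tree. We may assume that their orders are finite. Draw a small circle around the attaching node on each of them. For large $\nu$, the corresponding circles in the domain of $u_\nu$ bound a region which contains $0$ and is mapped into the domain of $g$. By the argument principle, the number of zeros of $g\circ u_\nu$ in this region is the order of the configuration.
\end{proof}

We also need the transversality theorem for tangency constraints, in its one-parameter form. See \cite[\S6]{CM07}, \cite[\S3]{CM18} and \cite[\S2]{McS21}.

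\begin{lem}
\label{lem:transversality}
Let $\MN\subset M$ be the disjoint union of a small closed ball around $p$ and a closed set. Let $J_0$ and $J_1$ be tame almost complex structures which agree on $\MN$ and are integrable on the ball. They can be joined by a smooth path $(J_t)$ of tame almost complex structures, constant on $\MN$, with the following property. For every class $C$ and every $k\geq1$, consider the space of pairs $(t,u)$, where $0<t<1$ and $u$ is a simple $J_t$-holomorphic pointed sphere in class $C$ with $\ord(u)\geq k$, modulo reparametrizations fixing $0$. This space is a transversely cut out manifold of dimension $2c_1(C)-2k-1$.
\end{lem}

Perturbations outside $\MN$ suffice here because every pointed sphere leaves $\MN$.

\subsection{Analytic cycles}

An {\it analytic cycle} in a complex manifold is a locally finite sum of irreducible closed analytic curves with positive integer multiplicities. We regard it as a current and write $|\Gamma|$ for its support. We use the compactness and extension theorems of Bishop \cite{Bi64}, see also \cite[\S\S15--18]{Ch89}, together with Chow's theorem.

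\begin{theorem}[Bishop]
\label{thm:bishop}
Fix a K\"ahler form on $(\CP^1)^n$, and let $\Delta_\nu\coloneqq\{z\in\BC^n\mid|z_j|<\nu\text{ for all }j\}$. Let $\Gamma_\nu$ be analytic cycles in $\Delta_\nu$ of uniformly bounded area. Then a subsequence converges to an analytic cycle $\Gamma$ in $\BC^n$ in the sense of currents, and the supports converge locally in the Hausdorff sense. The area of $\Gamma$ is at most the lower limit of the areas along this subsequence, and $\Gamma$ extends to an algebraic cycle in $(\CP^1)^n$.
\end{theorem}

\subsection{Saddle point reduction}
\label{subsec:reduction}

Write the components of $\gamma\in L^2=L^2(\BR/\BZ,\BC^n)$ as $\gamma_j(t)=\sum_k\gamma_{j,k}e^{2\pi ikt}$. The circle acts by time shift, with weight $k$ on the coefficient $\gamma_{j,k}$. Set $D\coloneqq-i\frac{d}{dt}$. The symplectic area enclosed by a loop $\gamma\in H^{1/2}$ is
\begin{equation*}
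\MA(\gamma)=\tfrac12\langle D\gamma,\gamma\rangle=\pi\sum_{j,k}k|\gamma_{j,k}|^2.
\end{equation*}
Given an integer $N>0$, let $\BE$ be the space of loops with modes $|k|\leq N$ only, and let $\Pi$ be the orthogonal projection onto $\BE$. The variables $\eta_+$ and $\eta_-$ range over loops in $H^{1/2}$ with modes $k>N$ and $k<-N$, respectively. The following reduction is due to Amann \cite{Am79}, see also Conley-Zehnder \cite{CZ83}.

\begin{lem}
\label{lem:reduction}
Let $G:L^2\rightarrow\BR$ be an $S^1$-invariant $C^1$ function whose gradient has Lipschitz constant less than $2\pi N$. Then
\begin{equation*}
F:\BE\rightarrow\BR\qquad F(\xi)\coloneqq\min_{\eta_+}\max_{\eta_-}\,(\MA-G)(\xi+\eta_++\eta_-)
\end{equation*}
is an $S^1$-invariant $C^1$ function with Lipschitz gradient. We have
\begin{equation*}
F(\xi)=(\MA-G)(\xi+\eta(\xi))\qquad\text{and}\qquad\nabla F(\xi)=D\xi-\Pi\nabla G(\xi+\eta(\xi)),
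\end{equation*}
where $\eta(\xi)\in\BE^\perp$ is the unique fixed point of the contraction $\eta\mapsto D^{-1}(1-\Pi)\nabla G(\xi+\eta)$. The functions $F$ and $\MA-G$ have the same critical values.
\end{lem}

\section{From tangency constraints to area bounds}
\label{sec:spheres}

\subsection{Statement of the results}

Let $\omega_{\mathrm{FS}}$ be the Fubini-Study form of area $1$ on $\CP^1$, and let $T$ be the quotient of $\BC^{n-2}$ by a lattice. Throughout this section,
\begin{equation*}
M\coloneqq\CP^1\times\CP^1\times T\qquad\text{and}\qquad\omega\coloneqq b_1\omega_{\mathrm{FS}}\oplus b_2\omega_{\mathrm{FS}}\oplus\omega_T.
\end{equation*}
Let $J_0$ be the product complex structure. Let $\Sigma_i$ be the divisor on which the $i$-th coordinate is $\infty$, for $i=1,2$, and set $\Sigma\coloneqq\Sigma_1\cup\Sigma_2$.

\begin{prop}
\label{prop:existence}
Let $d\geq1$. Let $J$ be a compatible almost complex structure on $M$ which equals $J_0$ near $\Sigma$ and is integrable near a point $p\notin\Sigma$. Let $g$ be holomorphic near $p$, with $g(p)=0$ and $dg(p)\neq0$. Then there is a configuration of at most $d+1$ spheres with order at least $2d+1$ and area at most $db_1+b_2$.
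\end{prop}

Now let $a_1\leq\dots\leq a_n$. Using radial maps in each factor, we identify $P(a)$ with $\BC^n$ equipped with the form $\bigoplus_ja_j\omega_{\mathrm{FS}}$. Choose positive numbers $\lambda_1,\dots,\lambda_n$ which are linearly independent over $\mathbb{Q}$, and set
\begin{equation}
\label{eq:log}
p\coloneqq(1,\dots,1)\qquad\text{and}\qquad g\coloneqq\sum_j\lambda_j\log z_j.
\end{equation}
We define
\begin{equation*}
\varphi(k)\coloneqq\min\Big\{ka_1,\;\frac{k-1}{2}\,a_1+a_2\Big\}.
\end{equation*}

\begin{prop}
\label{prop:area}
Suppose that $P(a)\cong\BC^n$ is symplectically embedded in $M$. For $\nu\geq2$, let $J_\nu$ be a tame almost complex structure on $M$ which restricts to the standard one on $\Delta_\nu\subset\BC^n$. Let $u_\nu$ be $J_\nu$-holomorphic pointed spheres with $\ord(u_\nu)\geq k$ with respect to \eqref{eq:log}, defined for infinitely many $\nu$. Then
\begin{equation*}
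\liminf_{\nu\rightarrow\infty}\int u_\nu^*\omega\geq\varphi(k).
\end{equation*}
\end{prop}

\subsection{Proof of Proposition \ref{prop:existence}}

Let $A_1$ and $A_2$ be the classes of the two sphere factors, and set $A\coloneqq dA_1+A_2$. The manifold $M$ need not be semipositive, so we give the continuation argument in full.\\

\noindent{\bf Step 1:} We reduce to the case that $p$ is the point $p_0\coloneqq(0,0,0)$, that $J$ is tame and equal to $J_0$ near $\Sigma\cup\{p_0\}$, and that $g$ is the function $g_0\coloneqq x_1-x_2^d$. Here $x_1$ and $x_2$ are the affine coordinates on the sphere factors.

Choose a compactly supported Hamiltonian diffeomorphism $\Phi$ of $M\setminus\Sigma$ with $\Phi(p_0)=p$ whose differential at $p_0$ takes $J_0$ to $J$ and $\ker dg_0$ to $\ker dg$. There is a biholomorphic germ $\beta:(M,J_0,p_0)\rightarrow(M,J,p)$ with the same differential which takes $\{g_0=0\}$ to $\{g=0\}$. Interpolating between $\beta$ and $\Phi$ in a small ball gives a diffeomorphism $\Phi'$ which equals $\beta$ near $p_0$ and is $C^1$-close to $\Phi$. Then $(\Phi')^*J$ is tame and equals $J_0$ near $\Sigma\cup\{p_0\}$. Since $\Phi'$ acts trivially on homology and $g\circ\beta$ is a non-vanishing multiple of $g_0$, areas and orders are unchanged.

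From now on, all almost complex structures equal $J_0$ on a fixed small closed neighbourhood $\MN$ of $\Sigma\cup\{p_0\}$. A non-constant holomorphic sphere $u$ then has class $n_1A_1+n_2A_2$ with $n_1,n_2\geq0$. If $u$ is not contained in $\Sigma$, this is positivity of intersections with $\Sigma_1$ and $\Sigma_2$. Otherwise, $u$ is $J_0$-holomorphic. We set $\deg(u)\coloneqq n_1+n_2\geq1$, so that $c_1(u)=2\deg(u)$.

Let $\MM(J)$ be the space of pointed spheres in class $A$ of order at least $2d+1$, modulo reparametrization. They are all simple because $A$ is primitive. Any configuration obtained from a sequence of such spheres by Lemma \ref{lem:limits} satisfies the conclusion of the proposition.\\

\noindent{\bf Step 2:} We examine $J_0$. Every $J_0$-holomorphic sphere is constant in $T$. A pointed sphere in class $d'A_1+A_2$ can therefore be written as $x\mapsto(R(x),x,0)$, where $R$ is a rational function of degree $d'$ with $R(0)=0$. Unless $R(x)=x^d$, the function $R(x)-x^d$ is non-zero and has degree at most $d+d'$, so the sphere has order at most $d+d'$. Hence $\MM(J_0)$ consists of the graph of $x^d$ alone.

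This point is transversely cut out. Indeed, all $J_0$-holomorphic spheres are regular, and evaluation at the marked point is a submersion because $M$ is homogeneous. The nearby pointed spheres are the graphs of
\begin{equation*}
\frac{x^d+\sum_{i=1}^dp_ix^i}{1+\sum_{i=1}^dq_ix^i}.
\end{equation*}
The derivatives of this expression with respect to the parameters $p_i$ and $q_i$ at $0$ are, up to sign, $x,x^2,\dots,x^{2d}$. Thus the $2d$ tangency conditions are transverse.

A $J_0$-holomorphic stable map in class $A$ with more than one non-constant component consists of a graph of degree $d'<d$ and of spheres in multiples of $A_1$, of total degree $d-d'$. A pointed sphere of the latter kind has order at most its degree. So any configuration formed from these components has order at most $(d+d')+(d-d')=2d$. By Lemma \ref{lem:limits}, such a stable map is not a limit of spheres of order at least $2d+1$.\\

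\noindent{\bf Step 3:} Suppose that the proposition fails for $J_1\coloneqq J$. Choose a path $(J_t)$ as in Lemma \ref{lem:transversality}. For $0<t<1$, the dimension formula shows that every simple pointed sphere satisfies
\begin{equation}
\label{eq:generic}
\ord(u)\leq2\deg(u)-1.
\end{equation}
Passing to a $\kappa$-fold cover multiplies the degree by $\kappa$ and the order by at most $\kappa$. So \eqref{eq:generic} holds for all pointed spheres.

We claim that $\MM\coloneqq\bigcup_{t\in[0,1]}\{t\}\times\MM(J_t)$ is compact. Consider the Gromov limit of a sequence in $\MM$, at a parameter $t$, and the configuration $u_1,\dots,u_r$ given by Lemma \ref{lem:limits}. By assumption, $t\neq1$. If $t=0$, the limit has only one non-constant component by Step 2. If $0<t<1$, then \eqref{eq:generic} gives
\begin{equation*}
2d+1\leq2\sum_i\deg(u_i)-r\leq2d+2-r.
\end{equation*}
Thus $r=1$ and $\deg(u_1)=d+1$, and again there is only one non-constant component. Since there is a single marked point, stability then excludes constant components. This proves the claim.

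It follows that $\MM$ is a compact one-dimensional manifold with exactly one boundary point, which is a contradiction.\qed

\subsection{Proof of Proposition \ref{prop:area}}

We may pass to a subsequence along which the areas converge to their lower limit $\alpha$, and assume that $\alpha<\infty$. The restriction of $u_\nu$ to $u_\nu^{-1}(\Delta_\nu)$ is a proper holomorphic map. It defines an analytic cycle $\Gamma_\nu$ through $p$, whose area is at most that of $u_\nu$ by tameness. Let $\Gamma$ be a limit as in Theorem \ref{thm:bishop}. Let $m_j$ be the degree of the coordinate $z_j$ on $\Gamma$, counted with multiplicities, and set $m\coloneqq\sum_jm_j$. Then $p\in|\Gamma|$ and
\begin{equation*}
\alpha\geq\sum_jm_ja_j.
\end{equation*}
We will prove two estimates for the degrees.

\begin{lem}
\label{lem:lines}
If $m_2=\dots=m_n=0$, then $m_1\geq k$.
\end{lem}

\begin{lem}
\label{lem:ends}
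We have $2m\geq k+1$.
\end{lem}

They imply the proposition. If $m_j=0$ for all $j\geq2$, then $\alpha\geq ka_1$. Otherwise,
\begin{equation*}
\alpha\geq(m-1)a_1+a_2\geq\frac{k-1}{2}\,a_1+a_2.
\end{equation*}

\begin{proof}[Proof of Lemma \ref{lem:lines}]
The components of $\Gamma$ are finitely many lines parallel to the $z_1$-axis. The one through $p$ has some multiplicity $r\leq m_1$. The functions $(g,z_2,\dots,z_n)$ are coordinates near $p$. In these coordinates, choose a product neighbourhood $\{|g|<\epsilon\}\times B$ whose closure meets no other component of $\Gamma$.

For large $\nu$, the part of $|\Gamma_\nu|$ in this neighbourhood lies close to the line. So $g\circ u_\nu$ is a proper holomorphic map from the preimage of the neighbourhood to the disk $\{|g|<\epsilon\}$. Its degree is at least $k$, since it has a zero of order at least $k$. The degree is also the integral over this part of $\Gamma_\nu$ of the pullback of a compactly supported $2$-form of integral $1$ on the disk. Hence it converges to $r$, and $k\leq r$.
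\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ends}]
On $(\BC^*)^n$, consider
\begin{equation*}
\rho\coloneqq\sum_j\lambda_j\log|z_j|\qquad\text{and}\qquad\theta\coloneqq\sum_j\lambda_j\,d\arg z_j.
\end{equation*}
The form $\theta$ is closed. On a holomorphic curve, $\rho$ is harmonic and $\theta$ is its conjugate differential. We orient regular level sets of $\rho$ on such a curve as boundaries of sublevel sets. Then $\theta$ is positive along them.\\

\noindent{\bf Step 1:} We describe the ends of the affine curve $\Gamma^*\coloneqq|\Gamma|\cap(\BC^*)^n$. At an end $e$, let $\zeta$ be a local parameter, let $v_j(e)\in\BZ$ be the order of $z_j$, and let $r_e$ be the multiplicity in $\Gamma$ of the component containing $e$. The vector $v(e)$ is non-zero. Counting zeros and poles of $z_j$ gives $\sum_er_e|v_j(e)|\leq2m_j$, and therefore
\begin{equation}
\label{eq:ends}
\sum_er_e\leq2m.
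\end{equation}

Near $e$, the function $\rho$ is the sum of $\langle\lambda,v(e)\rangle\log|\zeta|$ and a function which is harmonic across $\zeta=0$. The coefficient is non-zero by our choice of $\lambda$. Thus $\rho$ is proper on $\Gamma^*$. For large $c$, the set $\Gamma^*\cap\{c-1\leq|\rho|\leq c+1\}$ is a disjoint union of embedded annuli $Q_e$, one for each end, on which $\rho$ has no critical points. Let $\gamma_e\subset Q_e$ be the oriented level circle on which $|\rho|=c$. By Sard's theorem, we may also assume that $\pm c$ are regular values of $\rho\circ u_\nu$ on $u_\nu^{-1}(\Delta_\nu\cap(\BC^*)^n)$ for all $\nu$.

Choose disjoint, relatively compact open neighbourhoods $O_e\subset(\BC^*)^n$ of the annuli $Q_e$ which deformation retract onto $\gamma_e$. Choose a compact set $K\subset(\BC^*)^n$ whose interior contains $\Gamma^*\cap\{|\rho|\leq c+1\}$ and all $O_e$. By Hausdorff convergence, the following holds for all large $\nu$: the support $|\Gamma_\nu|$ is disjoint from $\partial K\cap\{|\rho|\leq c+1\}$, and its intersection with $K\cap\{c-1\leq|\rho|\leq c+1\}$ lies in a fixed compact subset of $\bigcup_eO_e$. In particular,
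\begin{equation*}
S_\nu\coloneqq u_\nu^{-1}(K\cap\{|\rho|\leq c\})\subset\CP^1
\end{equation*}
is a compact surface with smooth boundary. Each boundary circle is a regular level curve of $\rho\circ u_\nu$ and is mapped into some $O_e$.\\

\noindent{\bf Step 2:} We show that $S_\nu$ has at most $2m$ boundary circles for large $\nu$. A boundary circle mapped into $O_e$ is homologous there to $q\gamma_e$ for an integer $q$. Since $\theta$ has positive integral over both curves, we have $q\geq1$.

Let $\chi$ be a function of integral $1$ with compact support in the interior of the interval $\rho(Q_e)$. By Stokes' theorem, the integral of $\theta$ over a level set of $\rho$ in $\Gamma_\nu\cap O_e$ is the same for all regular levels in this interval. Summing over the boundary circles mapped into $O_e$, we find
\begin{equation*}
\Big(\sum q\Big)\int_{\gamma_e}\theta=\int_{\Gamma_\nu\cap O_e}\chi(\rho)\,d\rho\wedge\theta\;\longrightarrow\;\int_{\Gamma\cap O_e}\chi(\rho)\,d\rho\wedge\theta=r_e\int_{\gamma_e}\theta.
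\end{equation*}
So for large $\nu$ there are at most $r_e$ such circles. Now apply \eqref{eq:ends}.\\

\noindent{\bf Step 3:} Let $S$ be the component of $S_\nu$ containing the marked point $0$. It has non-empty boundary because $\BC^n$ contains no non-constant holomorphic sphere. The harmonic function $\rho\circ u_\nu$ vanishes at $0$ and equals $\pm c$ on $\partial S$, so it is not constant. Its gradient is transverse to $\partial S$ and has isolated zeros, all of negative index. Near $p$ we have $\rho=\operatorname{Re}g$, so the index at $0$ is $1-\ord(u_\nu)\leq1-k$. By the Poincar\'e-Hopf theorem, the Euler characteristic of $S$ is at most $1-k$. On the other hand, $S$ is planar, so its Euler characteristic is at least $2-2m$ by Step 2.
\end{proof}

\section{A divisibility criterion for symplectic embeddings}
\label{sec:arithmetic}

\subsection{Statement of the results}

We use the notation of \S\ref{subsec:reduction}. Let $\BE_+\subset\BE$ be spanned by the modes $1\leq k\leq N$. For $w\in\BZ^n_{\geq0}$ with $|w|<N$, let $R_w\subset\BE_+$ be spanned by the modes $(j,k)$ with $1\leq k\leq w_j$, and let $R_w^\perp$ be its orthogonal complement in $\BE_+$. Given $v$ and $\MW$ as in Theorem \ref{thm:divisibility} and $N>|v|$, we set
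\begin{equation*}
\MR\coloneqq\bigcup_{w\in\MW}R_w.
\end{equation*}

\begin{prop}
\label{prop:map}
Under the hypotheses of Theorem \ref{thm:divisibility}, there is a continuous $S^1$-equivariant map $\BE_+\setminus\MR\rightarrow R_v^\perp\setminus\{0\}$ for all sufficiently large $N$.
\end{prop}

\begin{prop}
\label{prop:euler}
If such a map exists, then $1/v!$ is an integer linear combination of the numbers $1/w!$ with $w\in\MW$ and $|w|=|v|$.
\end{prop}

\subsection{Proof of Proposition \ref{prop:map}}

We proceed in four steps.\\

\noindent{\bf Step 1:} We choose a Hamiltonian. Since $X_\Omega$ is compact and star-shaped, the extension after restriction principle (see \cite{EH89} and \cite[Appendix A]{Sch05}) gives a compactly supported Hamiltonian isotopy $(\psi_s)_{s\in[0,1]}$ of $\BC^n$ with $\psi_0=\operatorname{id}$ and $\psi_1(X_\Omega)\subset Z(v,L)$. Choose $\ell<L$ with $\psi_1(X_\Omega)\subset Z(v,\ell)$. There is a smooth convex function $h:\BR^n\rightarrow\BR$ with the following properties:
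\begin{enumerate}
\item $h$ vanishes on $\Omega$.
\item Outside a compact subset of $\BR^n_{\geq0}$, we have $h(x)=\tau(\sum_jx_j-C)$ for constants $C$ and $\tau\notin\BZ$.
\item $h(\mu(z))\geq\langle v,\mu(\psi_1(z))\rangle-\ell$ for all $z\in\BC^n$.
\end{enumerate}
Indeed, for small $\delta>0$ the right hand side of (3) is negative whenever $\dist(\mu(z),\Omega)\leq2\delta$, and it grows at most linearly in $\mu(z)$. So for large $\sigma$, the convex function
\begin{equation*}
x\mapsto\max\Big\{0,\;\sigma(\dist(x,\Omega)-\delta),\;\tau\Big(\sum_jx_j-C\Big)\Big\}
\end{equation*}
satisfies (3). Take a non-integer $\tau>\sigma$, and take $C$ so large that the last entry is negative on the $\delta$-neighbourhood of $\Omega$. Let $h$ be the convolution of this function with an even mollifier supported in the ball of radius $\delta$. Then (1) and (2) hold, and (3) persists by Jensen's inequality.\\

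\noindent{\bf Step 2:} We deform the action functional. Write $\overline\mu(\gamma)\coloneqq\int_0^1\mu(\gamma(t))\,dt$, and define
\begin{equation*}
G_s(\gamma)\coloneqq\begin{cases}
(1-s)\,h(\overline\mu(\gamma))+s\int_0^1h(\mu(\gamma(t)))\,dt&\text{for }0\leq s\leq1,\\[3pt]
\int_0^1h(\mu(\psi_{s-1}^{-1}(\gamma(t))))\,dt&\text{for }1\leq s\leq2.
\end{cases}
\end{equation*}
By (2), the map $\gamma\mapsto\nabla G_s(\gamma)-2\pi\tau\gamma$ is bounded and Lipschitz on $L^2$, uniformly in $s$. Moreover, $\sup|G_s-G_{s'}|\leq C'|s-s'|$ for a constant $C'$. For large $N$, Lemma \ref{lem:reduction} yields functions $F_s$ on $\BE$, and these satisfy
\begin{equation}
\label{eq:uniform}
\sup|F_s-F_{s'}|\leq C'|s-s'|.
\end{equation}
The gradient of $F_s$ differs from the invertible linear map $D-2\pi\tau$ by a bounded term. Hence $|\nabla F_s|$ is proper.

We claim that the set of critical values of $F_s$ is countable and independent of $s$. For $s\leq1$, a critical point $\gamma$ of $\MA-G_s$ solves
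\begin{equation*}
\dot\gamma_j=2\pi i\big((1-s)\,\partial_jh(\overline\mu(\gamma))+s\,\partial_jh(\mu(\gamma))\big)\gamma_j.
\end{equation*}
So $\mu(\gamma(t))$ is a constant $x$. It follows that the critical points and their values do not depend on $s\in[0,1]$. Let $I$ be the set of indices with $x_j>0$. For $j\in I$, the number $k_j\coloneqq\partial_jh(x)$ is an integer, and the critical value is $\sum_{j\in I}k_jx_j-h(x)$. Here $x$ is a critical point, and hence a maximum, of the concave function $y\mapsto\sum_{j\in I}k_jy_j-h(y)$ on $\BR^I$. The value therefore depends only on $I$ and the integers $k_j$, which proves countability. For $s\geq1$, composition with $\psi_{s-1}$ is an action preserving bijection from the critical points of $\MA-G_1$ to those of $\MA-G_s$. The claim follows.

Increasing $\ell$ slightly preserves (3), so we may assume that $\ell<L$ is not a critical value. The set of critical values is compact, and we choose $\epsilon>0$ such that it is disjoint from $[\ell-\epsilon,\ell+\epsilon]$. For each $s$, the function $|\nabla F_s|$ has a positive lower bound on $\{|F_s-\ell|\leq\epsilon\}$. So the gradient flow of $F_s$, run for a sufficiently long time, maps $\{F_s>\ell-\epsilon\}$ equivariantly into $\{F_s>\ell\}$. By \eqref{eq:uniform}, the former set contains $\{F_{s'}>\ell\}$ if $C'|s-s'|<\epsilon$. Composing finitely many of these maps, we obtain an equivariant map
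\begin{equation}
\label{eq:continuation}
\{F_0>\ell\}\rightarrow\{F_2>\ell\}.
\end{equation}

\noindent{\bf Step 3:} We show that the orthogonal projection $\BE\rightarrow R_v^\perp$ has no zeros on $\{F_2>\ell\}$. Let $\xi$ be in its kernel, so that $\xi_{j,k}=0$ for $k>v_j$. The same then holds for $\gamma\coloneqq\xi+\eta_-$, for any $\eta_-$. By (3),
\begin{equation*}
(\MA-G_2)(\gamma)\leq\ell+\pi\sum_{j,k}(k-v_j)|\gamma_{j,k}|^2\leq\ell.
\end{equation*}
Taking $\eta_+=0$ in the definition of $F_2$ gives $F_2(\xi)\leq\ell$.\\

\noindent{\bf Step 4:} We construct an equivariant map $\BE_+\setminus\MR\rightarrow\{F_0>\ell\}$. The gradient of $G_0$ preserves $\BE$, so $F_0$ is simply the restriction of $\MA-G_0$ to $\BE$. In the variables $y_{j,k}\coloneqq\pi|\xi_{j,k}|^2$, it is the concave function
\begin{equation*}
F_0=\sum_{j,k}ky_{j,k}-h\Big(\sum_ky_{1,k},\dots,\sum_ky_{n,k}\Big).
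\end{equation*}
For a tuple $r=(r_{j,k})$ of non-negative numbers, let $r\cdot\xi$ be the loop with coefficients $\sqrt{r_{j,k}}\,\xi_{j,k}$. Then $F_0(r\cdot\xi)$ is concave in $r$.

Let $\xi\in\BE_+\setminus\MR$. Let $w_j$ be the largest $k$ with $\xi_{j,k}\neq0$, or $0$ if there is none. Then $\xi\in R_w$, so $w\notin\MW$ and there is $x\in\Omega$ with $\langle w,x\rangle\geq L$. By our assumption on $\Omega$, we may take $x_j=0$ whenever $w_j=0$. Choose $r$ such that the loop $r\cdot\xi$ has $y_{j,w_j}=x_j$ for all $j$, with all other $y_{j,k}$ equal to zero. By (1),
\begin{equation*}
F_0(r\cdot\xi)=\langle w,x\rangle>\ell.
\end{equation*}
The same $r$ satisfies $F_0(r\cdot\xi')>\ell$ for all $\xi'$ in an invariant neighbourhood of $\xi$. Using concavity and an invariant partition of unity, we find a continuous invariant function $r(\xi)$ on $\BE_+\setminus\MR$ with $F_0(r(\xi)\cdot\xi)>\ell$. The map $\xi\mapsto r(\xi)\cdot\xi$ is equivariant.

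Composing this map with \eqref{eq:continuation} and the projection from Step 3 proves the proposition.\qed

\subsection{Proof of Proposition \ref{prop:euler}}

We use equivariant cohomology with integer coefficients and write $H^*_{S^1}(\mathrm{pt})=\BZ[u]$, where $u$ has degree $2$. Set $m\coloneqq nN-|v|$. If $|w|=|v|$, then $R_w^\perp$ has complex dimension $m$, and the product of its weights is $(N!)^n/w!$. So the equivariant Thom class
\begin{equation*}
\tau_w\in H^{2m}_{S^1}(\BE_+,\BE_+\setminus R_w)\cong H^{2m}_{S^1}(R_w^\perp,R_w^\perp\setminus\{0\})
\end{equation*}
restricts at the origin to the Euler class $\frac{(N!)^n}{w!}u^m$.

Let $\MW_{\mathrm{top}}\coloneqq\{w\in\MW\mid|w|=|v|\}$. We claim that the images of the classes $\tau_w$ with $w\in\MW_{\mathrm{top}}$ generate $H^{2m}_{S^1}(\BE_+,\BE_+\setminus\MR)$. Let $\MR_0$ be the union of the spaces $R_w$ with $w\in\MW\setminus\MW_{\mathrm{top}}$. By the hypothesis on $\MW$, these have real codimension at least $2m+2$. By general position, the cohomology of the pair $(\BE_+,\BE_+\setminus\MR_0)$ vanishes in degrees at most $2m+1$, and hence so does its equivariant cohomology. The exact sequence of a triple then shows that the restriction
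\begin{equation*}
H^{2m}_{S^1}(\BE_+,\BE_+\setminus\MR)\rightarrow H^{2m}_{S^1}(\BE_+\setminus\MR_0,\BE_+\setminus\MR)
\end{equation*}
is injective. For distinct $w,w'\in\MW_{\mathrm{top}}$, we have $R_w\cap R_{w'}=R_{\min(w,w')}\subset\MR_0$. So $\MR\setminus\MR_0$ is the disjoint union of the connected submanifolds $R_w\setminus\MR_0$ with $w\in\MW_{\mathrm{top}}$. By the Thom isomorphism, the group on the right is freely generated by the images of the corresponding $\tau_w$. This proves the claim.

Let $f:\BE_+\setminus\MR\rightarrow R_v^\perp\setminus\{0\}$ be equivariant. The map $\xi\mapsto\dist(\xi,\MR)f(\xi)/|f(\xi)|$, extended by zero over $\MR$, is a continuous equivariant map of pairs
\begin{equation*}
\widetilde f:(\BE_+,\BE_+\setminus\MR)\rightarrow(R_v^\perp,R_v^\perp\setminus\{0\})
\end{equation*}
with $\widetilde f(0)=0$. By the claim, $\widetilde f^*\tau_v=\sum_{w\in\MW_{\mathrm{top}}}n_w\tau_w$ for some integers $n_w$. Restricting to the origin and dividing by $(N!)^nu^m$ gives $1/v!=\sum_wn_w/w!$.\qed

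\section{Proofs of the main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:inequality}]
Both sides of \eqref{eq:inequality} are continuous in the widths. After shrinking $P(a)$ slightly, we may therefore assume that the embedding has bounded image. For a sufficiently large torus $T$, we then obtain an embedding of $P(a)\cong\BC^n$ into $M\setminus\Sigma$. For each $\nu\geq2$, choose a compatible almost complex structure $J_\nu$ on $M$ which is standard on $\Delta_\nu$ and equals $J_0$ near $\Sigma$.

Apply Proposition \ref{prop:existence} to $J_\nu$ with $p$ and $g$ as in \eqref{eq:log}. After passing to a subsequence, all the resulting configurations have the same number $r$ of spheres. We may also assume that there are positive integers $k_1,\dots,k_r$ with $\sum_ik_i\geq2d+1$ such that the $i$-th sphere always has order at least $k_i$. The function $\varphi$ is concave and increasing on $[0,\infty)$ and vanishes at $0$, so it is subadditive. Proposition \ref{prop:area} gives
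\begin{equation*}
db_1+b_2\geq\sum_i\varphi(k_i)\geq\varphi(2d+1)=\min\{(2d+1)a_1,\;da_1+a_2\}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
If $b\geq a_2$, we can use the inclusion. Conversely, choose $d\geq1$ with $(d+1)a_1\geq a_2$. By Theorem \ref{thm:inequality}, we have $da_1+a_2\leq t(da_1+b)$ for every $t>1$. Hence $a_2\leq b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polydisks}]
The Gromov width of $P(a)$ is $a_1$ by the non-squeezing theorem \cite{Gr85}, so $a_1=b_1$. By \eqref{eq:mutual}, we have $P(a)\se tP(a_1,b_2)\times\BC^{n-2}$ for all $t>1$. Corollary \ref{cor:sharp} gives $a_2\leq b_2$, and the opposite inequality follows by symmetry. The last identity now follows from equality of the volumes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:divisibility}]
Combine Propositions \ref{prop:map} and \ref{prop:euler}.
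\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:products}]
The closures of $U$ and $V$ are convex toric domains, with
\begin{align*}
\|w\|_U&=\max\{2w_1,6w_2\}+\max\{3w_3,3w_4,6w_5\},\\
\|w\|_V&=\max\{2w_1,6w_2,6w_3\}+\max\{3w_4,3w_5\}.
\end{align*}
Each summand belongs to one ellipsoid factor. The following table gives the largest possible sum of the entries of $w$ belonging to that factor, when the summand is at most the number in the top row.
\begin{equation*}
\begin{array}{c|cccccccc}
&0&1&2&3&4&5&6&7\\\hline
E(2,6)&0&0&1&1&2&2&4&4\\
E(3,3,6)&0&0&0&2&2&2&5&5\\\hline
E(2,6,6)&0&0&1&1&2&2&5&5\\
E(3,3)&0&0&0&2&2&2&4&4
\end{array}
\end{equation*}
It shows that $\|w\|_U<8$ implies $|w|\leq5$, with equality only for $w_U\coloneqq(0,0,2,2,1)$. Likewise, $\|w\|_V<8$ implies $|w|\leq5$, with equality only for $w_V\coloneqq(3,1,1,0,0)$. We have
\begin{equation*}
U\subset Z(w_U,6),\qquad V\subset Z(w_V,6),\qquad w_U!=4,\qquad w_V!=6.
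\end{equation*}

Suppose that $U\se tV$ with $t<4/3$, and choose $L$ with $6t<L<8$. Restricting and rescaling the embedding gives $\overline U\se Z(w_V,L)$. By Theorem \ref{thm:divisibility}, $1/6$ is then an integer multiple of $1/4$, which is false. In the same way, $V\se tU$ with $t<4/3$ would make $1/4$ an integer multiple of $1/6$.
\end{proof}

\end{document}
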